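\documentclass[a4paper,11pt,reqno]{article}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{sectstyle}{6pt}{6pt}{}{}{\bfseries}{}{5pt}{}
\theoremstyle{sectstyle}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\rH}{{\rm H}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mun}{\boldsymbol{\mu}_{\ell^n}}

\title{Canonical Lifts of Cycle Classes of Sections\\ over Regular Bases}
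\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract.}
We construct canonical lifts of $\ell$-adic cycle classes of sections of projective curves to all regular proper flat models over an excellent regular base of any dimension on which $\ell$ is invertible. A geometrically pro-$\ell$ section suffices, and the lifts are compatible with push-forward along its neighbourhoods. We need one condition on the section. It is also necessary, and it always holds over arithmetic bases.
\end{quotation}

\section{Introduction}

\noindent{\bf Background.}
Let $X$ be a smooth, projective, geometrically connected curve of genus $g\geq1$ over a field $K$, and let $L$ be a non-empty set of primes. Replacing the geometric fundamental group by its maximal pro-$L$ quotient $\Delta$ gives an extension
\[
 1\longrightarrow\Delta\longrightarrow\Pi\longrightarrow G_K\longrightarrow1 .
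\]
We call a continuous splitting $s$ of it a \emph{pro-$L$ section}. Every section of the full fundamental group sequence induces one. In particular, a rational point $x$ gives a pro-$L$ section $s_x$. An open subgroup of $\Pi$ containing $s(G_K)$ defines a finite \'etale covering $X'\to X$ with a pro-$L$ section $s'$, called a \emph{neighbourhood} of $s$.

\bigskip
\noindent{\bf Cycle classes and their lifts.}
For $\ell\in L$ invertible in $K$, the section has a cycle class $\cl_s\in\rH^2(X,\Z_\ell(1))$ of degree one. For full sections over a $p$-adic field and $\ell\neq p$, Esnault and Wittenberg proved that this class is algebraic, and they asked for a canonical lift to a regular model \cite[Cor.~3.4, Rem.~3.7]{EW09}. The main theorem of J.~Schmidt's paper \cite{Sch16} asserts that such a lift exists. More recently, a proof of the $p$-adic section conjecture has appeared in the preprint \cite{OAI26}. For a full section of a $p$-adic curve of genus $\geq2$ it provides a rational point, whose closure is the expected lift. It does not cover curves of genus one, pro-$\ell$ sections or local fields of positive characteristic, where a section need not come from a point.

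We treat the problem over a general base. Let $S$ be a connected regular excellent scheme with function field $K$. A \emph{place} is a point $v\in S$ of codimension one, and $K_v^{\sh}$ is the fraction field of the strict henselization at $v$. We call $s$ \emph{integral} if, for every place $v$, the index over $K_v^{\sh}$ of every neighbourhood of $s$ has no prime factor in $L$. For $g\geq2$, a vertical prime divisor of a model is \emph{stable} if it comes from a component of the geometric stable reduction (see \ref{tower}).

\begin{mainthm}\label{main}
Assume that the primes in $L$ are invertible on $S$. Let $s$ be a pro-$L$ section of a curve $X/K$ of genus $g\geq1$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For each $\ell\in L$ and each neighbourhood $(X',s')$, the class $\cl_{s'}$ lifts to a model of $X'$ (in the sense of \ref{models}).
\item The section $s$ is integral.
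\end{enumerate}
If the residue fields of the places are finitely generated, then every $s$ is integral.

Let $s$ be integral. For every $\ell\in L$ and every regular proper flat model $\fX$, the class $\cl_s$ has a canonical lift $\cl_s^{\fX}\in\rH^2(\fX,\Z_\ell(1))$. These lifts have the following properties.
\begin{enumerate}[\rm(i)]
\item We have $h_*\cl_{s'}^{\fX'}=\cl_s^{\fX}$ for every morphism of models $h\colon\fX'\to\fX$ whose generic fibre is a neighbourhood of $s$, for instance an isomorphism.
\item They commute with \'etale base change on $S$ and with henselization at a place.
\item Let $g\geq2$. Any family of lifts to the models of the neighbourhoods of $s$ which satisfies {\rm(i)} differs from the canonical one by vertical $\Z_\ell$-divisors without stable components.
\item Let $g\geq2$ and $s=s_x$. If $\fX$ is minimal and semistable at every place, then $\cl_s^{\fX}$ is the class of the closure of $x$.
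\end{enumerate}
\end{mainthm}

Thus canonical lifts exist for all sections over the ring of integers of a local field of any characteristic, and over any regular scheme of finite type over $\Z[1/\ell]$ or over a finitely generated field of characteristic $\neq\ell$. The statement of \cite{Sch16} is the case of a full section over a $p$-adic ring of integers. We do not use that paper. In fact the class constructed there is not always a lift of $\cl_s$ (Rem.~\ref{tate}), so a new construction is needed in that case too.

Integrality is not automatic over every base, nor at the residue characteristic (Rem.~\ref{failure}). Property (i) cannot be extended to ramified morphisms, whatever the construction (Prop.~\ref{nogo}). As a complement, Prop.~\ref{numberring} treats all primes and all dominant morphisms for locally geometric full sections over number rings. We do not consider varieties of higher dimension.

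\bigskip
\noindent{\bf Outline of the construction.}
In Sect.~\ref{s:res} we show that the residues of $\cl_s$ vanish. The use of the adjunction formula there is taken from \cite{EW09}. The finitely generated case rests on \cite{KL81} and is close to the known unramifiedness of pro-$\ell$ sections (\cite[Chap.~8]{Sti12}, \cite{Wat14}).

The main step is Sect.~\ref{s:mult}, where we prescribe the degrees of the lift on all vertical divisors of all neighbourhoods at once. For $g\geq2$, we show that an $\ell$-Sylow subgroup of inertia singles out a point in the tower of stable reductions or of their skeleta. This is related to the fixed point theorems of Pop--Stix \cite{PS17} and Hoshi--Mochizuki \cite{HM24}, and to the reduction graph methods of Betts--Dogra \cite{BD19}. At a node, the section has a position on the corresponding edge, but this position is an $\ell$-adic number rather than a real one. The degrees are obtained by extrapolating piecewise affine functions to it.

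In Sect.~\ref{s:lift} we realize these degrees by global classes. A limit over neighbourhoods removes the remaining ambiguity, which comes from ${\rm Pic}(S)$.

\bigskip
\noindent{\bf Notation.}
Unless stated otherwise, $S,L,X,s$ are as in the Main Theorem and $\ell\in L$ is fixed. We put $\rH^2(-,\Z_\ell(1))=\varprojlim\rH^2(-,\mun)$ and write $[D]$ for the class of a divisor $D$. A class is \emph{algebraic} if it is a divisor class modulo every $\ell^n$. Structural morphisms are denoted by $f$.

\section{Preliminaries}

\subsection*{Models.}

\begin{sect}\label{models}
A \emph{model} of $X$ is a regular scheme $\fX$ with generic fibre $X$ which is proper and flat over an open subscheme of $S$ containing all places. We allow this open subscheme to shrink. Models exist, and finitely many models are dominated by a common one. To see this, apply Lipman's resolution \cite{Lip78} at the finitely many places where something has to be done, and spread out. In the same way, a finite morphism of curves $X'\to X$ extends to a morphism from a suitable model of $X'$ to a given model of $X$.

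We write $V(\fX)$ for the group of vertical divisors. By flatness, every vertical prime divisor lies over a place.
\end{sect}

\begin{sect}\label{purity}
We use the following consequences of absolute purity \cite{Fuj02}. Removing a closed subset of codimension $\geq2$ does not change $\rH^2(\fX,\mun)$, so the shrinking in \ref{models} is harmless. For a reduced divisor $D$ with components $W$, we have $\rH^2_D(\fX,\mun)=\bigoplus_W\Z/\ell^n$, and the residues embed $\rH^3_D(\fX,\mun)$ into $\bigoplus_W\rH^1(\kappa(W),\Z/\ell^n)$. This gives an exact sequence
\[
 V(\fX)/\ell^n\longrightarrow\rH^2(\fX,\mun)\longrightarrow\rH^2(X,\mun)
 \longrightarrow\bigoplus_{W\text{ vertical}}\rH^1(\kappa(W),\Z/\ell^n).
\]
Hence $c\in\rH^2(X,\Z_\ell(1))$ lifts to $\fX$ if and only if all its residues $\partial_Wc\in{\rm Hom}(G_{\kappa(W)},\Z_\ell)$ vanish. Indeed, the sets of lifts modulo $\ell^n$ are then non-empty and have surjective transition maps. If $S$ has only one place, two lifts differ by the class of an element of $V(\fX)\otimes\Z_\ell$.

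A dominant morphism of models $h\colon\fX'\to\fX$ is finite and flat away from a closed subset of $\fX$ of codimension $\geq2$. The trace therefore defines a functorial map $h_*$ on $\rH^2(-,\mun)$. It is compatible with the push-forward of divisors, and $h_*h^*=\deg h$.
\end{sect}

\begin{sect}\label{strict}
Suppose that $S$ is the spectrum of a strictly henselian discrete valuation ring. Line bundles lift from the special fibre, so proper base change gives isomorphisms
\[
 {\rm Pic}(\fX)/\ell^n\cong\rH^2(\fX,\mun)\cong{\rm Hom}(V(\fX),\Z/\ell^n).
\]
The second is given by the intersection numbers $c\cdot Z$. By the projection formula, $h_*c\cdot Z=c\cdot h^*Z$.

Let $F\in V(\fX)$ be the special fibre. Then $c\cdot F$ is the degree of $c$ on $X$. The intersection form on $V(\fX)\otimes\Q$ is negative semi-definite with radical $\Q F$ \cite[Thm.~9.1.23]{Liu02}. If $\fX$ carries a class of degree one, the radical on $V(\fX)\otimes\Z_\ell$ is therefore the direct summand $\Z_\ell F$.
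\end{sect}

\subsection*{Cycle classes.}

\begin{sect}
The neighbourhoods given by the subgroups $N\cdot s(G_K)$, with $N\subseteq\Delta$ open and characteristic, are cofinal. They remain so after any extension of $K$. Geometric cohomology with coefficients in $\mun$ dies in this tower in positive degrees. Hence
\[
 \rH^2(X,\mun)=\varinjlim_{X'}\rH^2(X\times X',\mun).
\]
As in \cite[Sect.~2]{EW09}, $\cl_s$ modulo $\ell^n$ is the class that corresponds to the diagonal. That is, for every sufficiently fine neighbourhood $h\colon X'\to X$ with graph $\Gamma_h$,
\begin{equation}\label{graph}
 {\rm pr}_1^*\,\cl_s=[\Gamma_h]\quad\text{in }\rH^2(X\times X',\mun).
\end{equation}
The class $\cl_s$ has degree one and commutes with extension of $K$. For a rational point, $\cl_{s_x}=[x]$.
\end{sect}

The next lemma is essentially contained in \cite{EW09}. Let $\omega$ be the class of the canonical bundle.

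\begin{lem}\label{norm}
\begin{enumerate}[\rm(1)]
\item If $h$ satisfies \eqref{graph}, then $h_*a=\deg(a)\,\cl_s$ modulo $\ell^n$, for every extension $K'/K$ and every $a\in\rH^2(X'_{K'},\mun)$.
\item For every neighbourhood $h$ we have $h_*\cl_{s'}=\cl_s$.
\item We have $f_*(\cl_s\cup(\cl_s+\omega))=0$ in $\rH^2(K,\Z_\ell(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), insert \eqref{graph} into $h_*a={\rm pr}_{1*}([\Gamma_h]\cup{\rm pr}_2^*a)$. For (2), apply (1) to the cycle class of a neighbourhood that is fine enough for both $X$ and $X'$. Finally, restricting \eqref{graph} to $\Gamma_h$ gives $h^*(\cl_s+\omega)=0$ modulo $\ell^n$. By (2), the expression in (3) equals $f_*(\cl_{s'}\cup h^*(\cl_s+\omega))$, so it vanishes modulo every $\ell^n$.
\end{proof}

\section{The residues of the cycle class}\label{s:res}

\begin{prop}\label{residues}
Let $\fX$ be a model and $v$ a place. The residues of $\cl_s$ along the components over $v$ vanish if and only if $\cl_s$ is algebraic over $K_v^{\sh}$. This holds if $\kappa(v)$ is finitely generated.
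\end{prop}

\begin{proof}
A character with values in $\Z_\ell$ vanishes if it vanishes on an open subgroup. So we may henselize and make a finite unramified extension. We thus assume that $S={\rm Spec}(\fo)$ for a henselian discrete valuation ring $\fo$ with residue field $\F$, and that the components of the special fibre $F=\sum m_iW_i$ are geometrically irreducible.

Put $c=\cl_s$ and $\chi_i=\partial_{W_i}c$. By \ref{purity} and \ref{strict}, $c$ is algebraic over $K_v^{\sh}$ if and only if each $\chi_i$ dies over $\kappa(W_i)\F^{\rm s}$, that is, if and only if
\begin{equation}\label{constant}
 \chi_i\in{\rm Hom}(G_\F,\Z_\ell)=\rH^1(\fo,\Z_\ell)\quad\text{for all }i.
\end{equation}

Suppose that $\F$ is finitely generated. By Katz and Lang \cite[Thm.~1]{KL81}, for a smooth geometrically connected variety $U$ over such a field, the kernel of $\pi_1^{\rm ab}(U)\to G_\F^{\rm ab}$ has finite pro-$\ell$ part. The character $\chi_i$ is unramified away from the singular points of $F_{\rm red}$. After a finite purely inseparable extension of $\F$, which does not affect fundamental groups, the reduced curve underlying $W_i$ is generically smooth. Hence \eqref{constant} holds.

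It remains to show that \eqref{constant} forces $\chi_i=0$. Up to sign, the boundary of $c$ in $\rH^3_F(\fX,\mun)$ is $\sum_i[W_i]\cup f^*\chi_i$, because both classes have the same residues. This sum therefore vanishes in $\rH^3(\fX,\mun)$. Restrict it to $W_j$ and apply the trace to $\rH^1(\F,\Z/\ell^n)$. We obtain
\[
 \sum_i(W_i\cdot W_j)\,\chi_i=0\quad\text{for all }j.
\]
By the description of the radical in \ref{strict}, there is $\chi\in{\rm Hom}(G_\F,\Z_\ell)\otimes\Q$ with $\chi_i=m_i\chi$ for all $i$.

Choose $N\geq1$ such that $N\chi$ has values in $\Z_\ell$. The cup product with a uniformizer gives a class $b\in\rH^2(K,\Z_\ell(1))$ with residue $N\chi$. Then $u=Nc-f^*b$ has no residues, so it lifts to $\fX$. So does $\omega$. The trace map exists for the flat proper curve $\fX/\fo$ and commutes with base change \cite[Exp.~XVIII, Thm.~2.9]{SGA4}. Hence $f_*(u\cup(u+N\omega))$ extends over $\fo$ and has residue zero. On the other hand, Lem.~\ref{norm}(3) gives
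\[
 f_*(u\cup(u+N\omega))=-N\deg(2c+\omega)\,b=-2gN\,b .
\]
Thus $2gN^2\chi=0$, and so $\chi=0$.
\end{proof}

\begin{cor}\label{criterion}
Conditions {\rm(a)} and {\rm(b)} of Thm.~\ref{main} are equivalent, and they imply that the cycle classes lift to every model. They hold if all $\kappa(v)$ are finitely generated.
\end{cor}

\begin{proof}
If $\cl_{s'}$ lifts, it is algebraic over $K_v^{\sh}$, and so $X'$ has a divisor of degree prime to $\ell$ over that field. Conversely, let $s$ be integral. Over $K_v^{\sh}$, every neighbourhood then has a divisor of degree $\equiv1$ modulo $\ell^n$. By Lem.~\ref{norm}(1), all the classes $\cl_{s'}$ are algebraic over $K_v^{\sh}$. Now apply Prop.~\ref{residues} and \ref{purity}. The last assertion follows in the same way.
\end{proof}

\section{The multidegree of an integral section}\label{s:mult}

In this section, $S$ is the spectrum of a complete discrete valuation ring with uniformizer $\pi$, fraction field $k$ and separably closed residue field $\F$.

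\begin{defin}
A \emph{multidegree} for $s$ is a family $\delta$ of homomorphisms $V(\fX')\to\Z_\ell$, indexed by all models of all neighbourhoods of $s$, which is compatible with pull-back and satisfies $\delta(F)=1$.
\end{defin}

\begin{lem}\label{multlift}
The classes in $\rH^2(\fX',\Z_\ell(1))$ defined by a multidegree via \ref{strict} are lifts of the classes $\cl_{s'}$.
\end{lem}

\begin{proof}
They have degree one and are compatible with push-forward. Apply Lem.~\ref{norm}(1).
\end{proof}

We will attach a canonical multidegree to every integral section. Until \ref{genusone} we assume $g\geq2$.

\subsection*{Stable components.}

\begin{sect}\label{tower}
Let $\Omega$ be a completed algebraic closure of $k$, with $\val(\pi)=1$. Choose a cofinal sequence of neighbourhoods $\cdots\to X_1\to X_0=X$ which are geometrically Galois over $X$. Let $Y_n$ be the stable reduction of $X_{n,\Omega}$. Let $\Sigma_n$ be the corresponding skeleton in the Berkovich curve $X_{n,\Omega}^{\rm an}$. We use the following standard facts. See \cite{BPR13} for the first, and \cite[\S3]{Moc95} and \cite[\S1]{Moc07} for the other two, which use that the primes in $L$ are invertible in $\F$.
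\begin{enumerate}[\rm(T1)]
\item The fibre of the reduction map over a generic point of $Y_n$ is a vertex of $\Sigma_n$. The fibre over a closed point, called its \emph{tube}, is an open disc if the point is smooth. For a node it is an open annulus, whose skeleton is an open edge of $\Sigma_n$.
\item The maps $Y_n\to Y_m$ are finite admissible coverings, and $\Sigma_n$ is the preimage of $\Sigma_m$. Tubes of smooth points map isomorphically onto tubes of smooth points. Tubes of nodes map onto tubes of nodes by Kummer coverings $z\mapsto z^d$, where all prime factors of $d$ lie in $L$.
\item The stabilizer in $\Delta$ of a compatible system of nodes is isomorphic to $\prod_{q\in L}\Z_q$. The stabilizer of a compatible system of components is the pro-$L$ fundamental group of a hyperbolic curve, namely the component of $Y_0$ with the nodes of $Y_0$ removed. In particular it has $\Z_\ell^2$ as a quotient.
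\end{enumerate}
Put $\Sigma_\infty=\varprojlim\Sigma_n$ and $Y_\infty=\varprojlim Y_n(\bar\F)$. The group $G_k$ acts on both. A vertical prime divisor of a model of $X$ is \emph{stable} if its valuation is induced by a vertex of $\Sigma_0$. By (T2), a vertical prime divisor of a neighbourhood which dominates a stable one is stable.
\end{sect}

\begin{lem}\label{rigid}
Let $\delta,\delta'$ be multidegrees for $s$. There is a unique family of divisors $A_{\fX'}\in V(\fX')\otimes\Z_\ell$, compatible with push-forward, such that
\[
 \delta(Z)-\delta'(Z)=A_{\fX'}\cdot Z\quad\text{for all }Z\in V(\fX').
\]
No $A_{\fX'}$ has a stable component.
\end{lem}

\begin{proof}
Fix $r\geq1$. We claim that for large $n$, every extension $W_n$ to $k(X_n)$ of a stable divisor $W_0$ of $X$ has residue degree divisible by $\ell^r$.

Choose a component $C_n$ of $Y_n$ inducing $W_n$, with image $C_0$ in $Y_0$, and put $Q_n={\rm Gal}(C_n/C_0)$. Let $H_n\subseteq{\rm Aut}(C_n)$ be the image of the stabilizer of $C_n$ in $G_k$. This is a finite group. Its $\ell$-Sylow subgroups are cyclic, since those of $G_k$ are isomorphic to $\Z_\ell$. The field $\bar\F(C_n)^{H_n}$ is purely inseparable over $\kappa(W_n)$. Up to an $\ell$-adic unit, the residue degree is therefore $|Q_n|\,|H_0|/|H_n|$. The kernel of $H_n\to H_0$ is $Q_n\cap H_n$, so this number is a multiple of $[Q_n:Q_n\cap H_n]$. By (T3), $Q_n$ surjects onto $(\Z/\ell^r)^2$ for large $n$. This is uniform in $C_n$, because there are finitely many $C_0$ and the components above each are conjugate. The image of $Q_n\cap H_n$ in $(\Z/\ell^r)^2$ is cyclic, and the claim follows.

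Now let $\fX$ be a model of $X$ on which all stable divisors appear. Let $h\colon\fX_n\to\fX$ be a model of $X_n$ over it. By Lem.~\ref{multlift} and \ref{purity}, $\delta-\delta'$ is represented on $\fX_n$ by some $A_n\in V(\fX_n)\otimes\Z_\ell$. Then $h_*A_n$ represents $\delta-\delta'$ on $\fX$, and by the claim its stable coefficients tend to zero as $n\to\infty$. By compactness there is a representative $A_\fX$ without stable components. It is unique, since any two representatives differ by a multiple of $F$.

The same argument applies to each neighbourhood. Push-forward preserves the absence of stable components, so the divisors obtained are compatible. On the remaining models we define them by push-forward. Finally, two compatible families differ by divisors $t_{\fX'}F$, where $t_{\fX'}\in\Z_\ell$ and $t_{\fX'}=\deg(h)\,t_{\fX''}$ for every $h\colon\fX''\to\fX'$. This forces $t_{\fX'}=0$.
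\end{proof}

\subsection*{Multidegrees attached to fixed points.}

\begin{sect}\label{neutral}
Fix an $\ell$-Sylow subgroup $\Lambda\cong\Z_\ell$ of $G_k$ and a generator $\tau$. For $a\in\Omega^\times$, the reduction of $\tau(a)/a$ depends only on $\val(a)$. This defines an isomorphism $\Q/\Z_{(\ell)}\cong\boldsymbol{\mu}_{\ell^\infty}(\F)$.

Call a point $\xi\in X^{\rm an}_{n,\Omega}$ of type $2$ \emph{neutral} if $\tau$ fixes it and acts trivially on its residue curve. Images of neutral points in the tower are neutral. A compatible system of points is called neutral if all its members are. If $\xi$ is neutral and $z\neq0$ is a $\tau$-invariant function at $\xi$, then
\begin{equation}\label{value}
 \val z(\xi)\in\Z_{(\ell)} .
\end{equation}
To see this, choose $a\in\Omega^\times$ of the same valuation and apply $\tau$ to the reduction of $z/a$.

Every $\tau$-stable residue disc has a $\tau$-invariant coordinate. So does the tube of a fixed node whose branches are not swapped. This is the usual tame linearization (cf.~\cite{Duc13}). Take a coordinate $z$ defined over a finite Galois extension of $k$, on which $\tau$ has order $\ell^a$. On the cotangent line of the point, or of the branch with parameter $z$, $\tau$ acts by the reduction of a root of unity $\zeta\in\boldsymbol{\mu}_{\ell^a}(k)$. Then $\ell^{-a}\sum_{j<\ell^a}\zeta^{-j}\tau^j(z)$ is again a coordinate, and $\tau$ multiplies it by $\zeta$. Divide it by $\pi^r$ for a suitable $r\in\Z[1/\ell]$.

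For an invariant coordinate $z$, the Gauss point of the circle $\val z=r$, with $r\in\Q$, is neutral if and only if $r\in\Z_{(\ell)}$. Indeed, its residue field is generated by the reduction of $z/a$, where $\val(a)=r$.
\end{sect}

\begin{sect}\label{modelfunction}
Let $Z$ be a vertical divisor on a model of a neighbourhood. For a Berkovich point $\xi$, let $\phi_Z(\xi)$ be the valuation at $\xi$ of a local equation of $Z$ at the specialization of $\xi$. We regard $\phi_Z$ as a function on $X^{\rm an}_{n,\Omega}$ for all large $n$. It is $G_k$-invariant, additive in $Z$ and compatible with pull-back, and $\phi_F=1$. On a segment between points of type $2$ it is piecewise affine with rational coefficients. By \eqref{value}, its values at neutral points lie in $\Z_{(\ell)}$. A neutral point $\xi\in\Sigma_\infty$ thus defines a multidegree
\[
 \delta_\xi(Z)=\phi_Z(\xi).
\]
\end{sect}

\begin{sect}\label{germs}
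Let $y=(y_n)\in Y_\infty$ be fixed by $\tau$. We attach to it a number $\theta\in\Q_\ell$ and the germ at $t=0$ of a path $t\mapsto\eta_t$ in $\varprojlim X^{\rm an}_{n,\Omega}$. For small $t>0$, the path lies in the tubes of the $y_n$.
\begin{enumerate}[\rm(1)]
\item \emph{The $y_n$ are smooth.} By (T2) their tubes are all identified with one disc $\{\val z>r\}$, where $z$ is invariant. Let $\eta_t$ be the Gauss point of $\val z=r+t$. The germ does not depend on $z$. The point $\eta_t$ is neutral exactly for $t\in-r+\Z_{(\ell)}$. Let $\theta$ be the unique element of this coset in $\Z[1/\ell]\cap[0,1)$.

\item \emph{The $y_n$ are nodes and $\tau$ swaps their branches.} Then $\ell=2$, and the midpoint is the only fixed point of the open edge. On its residue curve, $\tau$ acts by a map $z\mapsto c/z$, with two fixed points $\pm\sqrt c$. A Kummer covering of even degree sends these to the same point. By (T3), there is therefore exactly one compatible system of such fixed points. Their residue discs map isomorphically onto each other, and we apply (1) to these discs.

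\item \emph{The $y_n$ are nodes and $\tau$ preserves their branches.} Orient the edges compatibly and parametrize them affinely by $t\in[0,1]$. By (T2) this defines $\eta_t$. For invariant coordinates $z_n$ increasing along the edge,
\[
 \val z_n(\eta_t)=r_n+t\,e/d_n .
\]
Here $r_n\in\Q$, $e$ is the length of the edge in $\Sigma_0$, and $d_n$ is the degree of the Kummer covering. Consider the $\ell$-adic balls
\[
 U_n=\{t\in\Q_\ell : r_n+t\,e/d_n\in\Z_\ell\}.
\]
A rational $t\in(0,1)$ lies in $U_n$ if and only if $\eta_t$ is neutral at level $n$. Such $t$ are dense in $U_n$, so $U_{n+1}\subseteq U_n$. By (T3) the radii tend to zero. Let $\theta$ be the unique common point of the $U_n$.

Reversing the orientation replaces $\theta$ by $1-\theta$. If $\theta\neq\frac12$, we use the orientation for which $\theta$ has the smaller digit at the first position where the $\ell$-adic expansions of $\theta$ and $1-\theta$ differ. If $\theta=\frac12$, take either orientation. The midpoint is then neutral, and this choice will not enter Def.~\ref{canmult}.
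\end{enumerate}
In each case, write $\phi_Z(\eta_t)=a+bt$ for small $t$ and put
\[
 \delta_y(Z)=a+b\theta .
\]
For every $n$ and every $\varepsilon>0$, the number $\theta$ is an $\ell$-adic limit of rational numbers $t\in(0,\varepsilon)$ for which $\eta_t$ is neutral at level $n$. By \ref{modelfunction}, it follows that $\delta_y(Z)\in\Z_\ell$. Thus $\delta_y$ is a multidegree.
\end{sect}

\begin{rem}\label{edge}
In case (3), a neutral point of $\Sigma_\infty$ on the \emph{closed} edge must have parameter $t=\theta$. This is clear for interior points. Suppose that $\eta_0$ is neutral, and choose $a_n\in\Omega$ of valuation $r_n$. Then $z_n/a_n$ reduces to a formal parameter of a branch on which $\tau$ acts trivially. Hence $r_n\in\Z_{(\ell)}$ for all $n$, and $\theta=0$. The other end is symmetric.
\end{rem}

\subsection*{The canonical multidegree.}

\begin{prop}\label{centre}
Let $s$ be integral. Then $\Sigma_\infty$ contains at most one neutral point. If it contains none, $\tau$ fixes exactly one point of $Y_\infty$.
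\end{prop}

\begin{proof}
\emph{Step 1: there is a fixed point in $Y_\infty$.} Each $X_n$ has a closed point of degree prime to $\ell$, and $\Lambda$ fixes one of the geometric points above it. So the fixed locus of $\tau$ in $Y_n$ is a non-empty closed subset. The transition maps are finite. Hence the images of these loci in a given $Y_m$ form a descending chain of closed subsets, which becomes stationary. It follows that the inverse limit of the sets of fixed closed points is non-empty.

\smallskip
For the next two steps we use the following model. Given $n$, choose a finite Galois extension $k'/k$ over which $X_n$ has a stable model $\mathfrak Y'$, and put $k_1=(k')^\Lambda$. Then $\Lambda$ is also an $\ell$-Sylow subgroup of $G_{k_1}$, and we form the multidegrees of \ref{modelfunction} and \ref{germs} over $k_1$. Let
\[
 \rho\colon\fX\longrightarrow\mathfrak Y'/\Lambda
\]
be a resolution. It is a model of $X_n\otimes k_1$. The points of the special fibre of $\mathfrak Y'/\Lambda$ are the $\Lambda$-orbits in $Y_n$, and $\rho$ contracts exactly the non-stable components. The extension $k'/k_1$ is totally and tamely ramified, and $\mathfrak Y'$ has reduced special fibre. So the stable component induced by a component $C\subseteq Y_n$ has multiplicity $[\Lambda:\Lambda_C]$ in $F$, where $\Lambda_C$ is the subgroup fixing $C$ pointwise. This multiplicity is a power of $\ell$. It equals one exactly when the vertex of $C$ is neutral.

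\smallskip
\emph{Step 2: if $y\neq y'$ are fixed points, then $y$ lies on a compatible system of components with neutral vertices.} Let $n$ be so large that $y_n\neq y_n'$. By Lem.~\ref{rigid}, $\delta_y-\delta_{y'}$ is represented on $\fX$ by a divisor $A$ contracted by $\rho$. Write $A=A_1+A_2$, where $A_1$ is supported in $\rho^{-1}(y_n)$ and $A_2$ is disjoint from this set. Put
\[
 \nu(Z)=\delta_y(Z)-A_1\cdot Z=\delta_{y'}(Z)+A_2\cdot Z .
\]
If a component $W$ is disjoint from $\rho^{-1}(y_n)$, then $\phi_W$ vanishes on the tube of $y_n$, and the first expression gives $\nu(W)=0$. If $W\subseteq\rho^{-1}(y_n)$, then $W$ is disjoint from $\rho^{-1}(y'_n)$ and from $A_2$, and the second expression gives $\nu(W)=0$. Only the stable components through $y_n$ remain. Since $\nu(F)=1$, one of them has multiplicity prime to $\ell$. Thus $y_n$ lies on a component with neutral vertex. For each large $n$ these components form a non-empty finite set, so there is a compatible system of them.

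\smallskip
\emph{Step 3: two neutral vertices $\xi,\xi'$ of $\Sigma_\infty$ coincide.} At level $n$ they define stable components $W,W'$ of $\fX$ of multiplicity one. The numbers $\delta_\xi(Z)$ and $\delta_{\xi'}(Z)$ are the coefficients of $W$ and $W'$ in $Z$. The divisor $A$ given by Lem.~\ref{rigid} is therefore orthogonal to all non-stable components. It is also supported on them, and the intersection form is non-degenerate on their span. So $A=0$ and $W=W'$. Since $\xi_n$ and $\xi'_n$ are fixed by $\Lambda$, they are equal.

\smallskip
Steps 1 and 2 prove the second assertion. By Step 3, it remains to consider a neutral point $\xi\in\Sigma_\infty$ which is not a vertex. It lies in the open edge of a fixed node $y$. We are in case (3) of \ref{germs}, since in case (2) the open edge has no neutral point. By Rem.~\ref{edge}, $\xi$ is the only neutral point of the closed edge. By Step 2, $y$ is then the only fixed point in $Y_\infty$. Hence no other open edge contains a neutral point. No vertex is neutral either, since all points on the corresponding components would be fixed.
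\end{proof}

\begin{defin}\label{canmult}
Let $s$ be integral and $g\geq2$. The \emph{canonical multidegree} $\delta_s$ is $\delta_\xi$ if $\Sigma_\infty$ contains a neutral point $\xi$. Otherwise it is $\delta_y$, where $y$ is the unique fixed point in $Y_\infty$.
\end{defin}

The Sylow subgroups of $G_k$ are conjugate and the functions $\phi_Z$ are $G_k$-invariant. So $\delta_s$ does not depend on $\Lambda$ or $\Omega$. The construction is also independent of $\tau$ and of the cofinal sequence $(X_n)$.

\begin{sect}\label{genusone}
Now let $g=1$ and let $s$ be integral. A neighbourhood $X'$ is a torsor under its Jacobian $E'$. The isogeny $E'\to E$ onto the Jacobian of $X$ has degree a product of primes in $L$. The order of $[X']\in\rH^1(k,E')$ divides the index, so it is prime to $L$. It therefore equals the order $m$ of $[X]$. The quotient $P'=X'/E'[m]$ has a rational point, and hence a N\'eron model. Since $m$ is prime to $L$, we have $X''=X'\times_{P'}P''$ for every finer neighbourhood $X''$.

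The transition maps between these N\'eron models are \'etale \cite[7.3]{BLR90}. Let $\Phi$ be the inverse limit of the sets of components of their special fibres. It is a torsor under the inverse limit of the component groups of the curves $E'$. Computing this limit along the multiplication maps of $E$, we obtain the prime-to-$L$ part of the component group of $E$. So $\Phi$ is finite of order prime to $\ell$.

Each $u\in\Phi$ is a compatible system of discrete valuations of the fields $k(P')$ with $u(\pi)=1$. Let $Z$ be a vertical divisor on a model of $X'$. By approximation, choose $z_u\in k(X')^\times$ which has the same value as a local equation of $Z$ at each of the finitely many valuations above $u$. Put
\[
 \delta_s(Z)=\frac1{m^2\,|\Phi|}\sum_{u\in\Phi}u\bigl({\rm N}_{X'/P'}(z_u)\bigr)\in\Z_\ell .
\]
This does not depend on the choice of the $z_u$. It is compatible with pull-back because norms commute with base change, and $\delta_s(F)=1$. We call it the canonical multidegree of $s$.
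\end{sect}

\begin{sect}\label{transport}
In both cases, $\delta_s$ is built from the valued field $k$ and the pro-system of neighbourhoods alone. It is therefore unchanged when $(X,s)$ is replaced by a neighbourhood. It is also preserved by isomorphisms of these data, including those which act non-trivially on $k$.
\end{sect}

\section{Canonical lifts to the models}\label{s:lift}

We return to a general base $S$. For a place $v$, let $k_v$ be the completion of $K_v^{\sh}$, and let $\fX_v$ be the base change of $\fX$ to its valuation ring. This is again a regular model. Such base changes are cofinal among the models of the neighbourhoods over $k_v$, because the blow-up of a closed point is dominated by the blow-up of its orbit under $G_{\kappa(v)}$. The $G_{\kappa(v)}$-invariant elements of $V(\fX_v)\otimes\Z_\ell$ are the $\Z_\ell$-divisors of $\fX$ lying over $v$.

\subsection*{From multidegrees to lifts.}

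A \emph{coherent family} is a family of lifts $c_{\fX'}$ of the classes $\cl_{s'}$ to all models of all neighbourhoods which is compatible with push-forward. By \ref{strict}, a coherent family has a $G_{\kappa(v)}$-invariant multidegree $Z\mapsto c_{\fX'}\cdot Z$ over each $k_v$.

\begin{prop}\label{glue}
Let $s$ be integral. For each place $v$, let $\delta_v$ be a $G_{\kappa(v)}$-invariant multidegree over $k_v$. There is exactly one coherent family with these multidegrees.
\end{prop}

\begin{proof}
Let $\fX$ be a model of a neighbourhood. Call a lift $c$ of the cycle class to $\fX$ \emph{adapted} if $c\cdot Z=\delta_v(Z)$ for all $v$ and all $Z\in V(\fX_v)$. This is a condition only at the finite set $B$ of places where the fibre of $\fX$ is not smooth.

\emph{Adapted lifts exist.} By Cor.~\ref{criterion} there is a lift $c_0$. Let $v\in B$. By Lem.~\ref{multlift} and \ref{purity}, the class on $\fX_v$ defined by $\delta_v$ is $c_0+[Z_v]$ for some $Z_v\in V(\fX_v)\otimes\Z_\ell$. This divisor is determined up to $\Z_\ell F$, so the condition $c_0\cdot Z_v=0$ makes it unique. It is then $G_{\kappa(v)}$-invariant and comes from $\fX$. The lift $c_0+\sum_{v\in B}[Z_v]$ is adapted.

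\emph{Modulo $\ell^n$, two adapted lifts differ by the pull-back of a divisor on $S$.} For $v\in B$, the intersection form is non-degenerate on the free module $(V(\fX_v)\otimes\Z_\ell)/\Z_\ell F$. Hence there is $m\geq n$ with the following property: a divisor over $v\in B$ whose intersection numbers with all components are divisible by $\ell^m$ is congruent to a multiple of $F$ modulo $\ell^n$. By \ref{purity}, the difference of two adapted lifts is, modulo $\ell^m$, the class of a vertical divisor. Its part over each $v\in B$ is a multiple of the fibre modulo $\ell^n$, by the choice of $m$. Its part over any other place is a multiple of the fibre too.

\emph{Passage to the limit.} Choose a model $h\colon\fX'\to\fX$ of a neighbourhood with $\ell^n\mid\deg h$, and an adapted lift $c'$ on $\fX'$. Then $h_*c'$ is adapted. Since $h_*h^*=\deg h$, the previous step shows that $h_*c'$ modulo $\ell^n$ does not depend on $c'$. It does not depend on $h$ either, since any two choices are dominated by a third. For varying $n$ these classes define an adapted lift $c_\fX$. By construction the $c_\fX$ form a coherent family, and every coherent family of adapted lifts is given by the same formula.
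\end{proof}

\subsection*{The canonical lift.}

\begin{proof}[Proof of Thm.~\ref{main}]
The first part is Cor.~\ref{criterion}. Let $s$ be integral. Its restriction to each $k_v$ is integral. Let $\delta_v$ be the canonical multidegree of this restriction. By \ref{transport} it is $G_{\kappa(v)}$-invariant. We define $(\cl_{s'}^{\fX'})$ to be the coherent family given by Prop.~\ref{glue}.

(i) By \ref{transport}, starting from a neighbourhood $(X',s')$ gives the same multidegrees, and hence the same family.

(ii) Such a base change does not alter the fields $k_v$ or the towers over them. So it preserves adapted lifts, and therefore the limit formula in the proof of Prop.~\ref{glue}.

(iii) Let $(c_{\fX'})$ be a coherent family, with multidegrees $\delta'_v$. Lem.~\ref{rigid} gives divisors $A_{v,\fX'}$ without stable components which represent $\delta_v-\delta'_v$. By uniqueness they are $G_{\kappa(v)}$-invariant. If $\fX'$ is smooth at $v$, its fibre is a stable component, and so $A_{v,\fX'}=0$. Hence the sums $c_{\fX'}+\sum_v[A_{v,\fX'}]$ are finite. They form a coherent family with multidegrees $\delta_v$. By Prop.~\ref{glue} this is the canonical family.

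(iv) The point $x$ has compatible rational lifts $x_n$ to the neighbourhoods, and the classes of their closures form a coherent family. By the proof of (iii), $\cl_s^{\fX}=[\bar x]+\sum_v[A_{v,\fX}]$, where $\bar x$ is the closure of $x$. Fix $v$. Since $\fX_v$ has stable components, it suffices to show that $\delta_v(Z)=\bar x\cdot Z$ for $Z\in V(\fX_v)$.

Let $\xi_n\in\Sigma_n$ be the retraction of $x_n$. These points are compatible by (T2). The closure $\bar x$ meets a single component $W$ of $\fX_v$, in a smooth point of the fibre. As $\fX_v$ is minimal and semistable, $W$ corresponds to a point of $\Sigma_0$, which must be $\xi_0$. This point is neutral, because $W$ has multiplicity one and is geometrically integral. By (T2), the residue disc of $x_n$ at $\xi_n$ maps isomorphically and equivariantly onto that of $x$. So $\tau$ acts trivially on a completed local ring of the residue curve of $\xi_n$, and $\xi_n$ is neutral. Thus $\delta_v(Z)=\phi_Z(\xi_0)$. This is the coefficient of $W$ in $Z$, which equals $\bar x\cdot Z$.
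\end{proof}

\begin{rem}
Two universal conventions enter \ref{germs}: the representatives $\Z[1/\ell]\cap[0,1)$ and the ordering of digits. They involve no choice depending on $X$, $s$ or $\fX$, and by (iii) they affect only non-stable components.

We have formulated naturality by push-forward, since this is how closures of points behave. Over a discrete valuation ring one may prefer lifts that are compatible with pull-back between the models of a fixed curve. These are obtained by pulling back our class from the minimal regular model.
\end{rem}

\subsection*{Limits of the construction.}

\begin{rem}\label{tate}
The class of \cite[Def.~3.9, Cor.~4.7]{Sch16} depends only on the pro-$\ell$ section induced on the reduced special fibre $Y$. This section does not determine $\cl_s$.

Let $X$ be the Tate curve with $X(k)=k^\times/\pi^{2\ell\Z}$ over a $p$-adic field $k$ with uniformizer $\pi$. Its minimal model has a split polygon $Y$ as special fibre. Any two rational points of $Y$ are joined by a chain of projective lines over the residue field, so they induce the same section. But the points $x=1$ and $x'=\pi$ of $X$ have different cycle classes modulo $\ell$, because $x'-x$ generates the component group $\Z/2\ell$. No class on the model can lift both. The difficulty lies in the K\"unneth formula of \cite[3.6]{Sch16}, which is applied to a non-proper factor although $Rf_*\Z/\ell^n$ need not be locally constant.
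\end{rem}

\begin{rem}\label{failure}
Let $E$ be an elliptic curve over a field $\F$ of characteristic zero with an equivariant embedding $\Z_\ell(1)\hookrightarrow T_\ell E$. Examples are any $E$ over $\mathbb C$, or a Tate curve over $\Q_p$. The Kummer class of $t$ defines a section of $E$ over $K=\F((t))$ whose cocycle is non-trivial on inertia. Since $E(K^{\sh})$ is $\ell$-divisible, fine neighbourhoods have index divisible by $\ell$ over $K^{\sh}$. This section is not integral over $\F[[t]]$.

The invertibility of $\ell$ cannot be dropped either. For an elliptic curve $E$ over a $p$-adic field $k$, the group $\rH^1(k,E)$ has divisible elements of order $p$. Such a torsor has a section \cite[Thm.~1.2]{HS09}, and its index is divisible by $p$. Since ${\rm Br}(\fX)=0$, the cycle class does not lift to the flat cohomology group $\rH^2_{\rm fl}(\fX,\boldsymbol{\mu}_p)={\rm Pic}(\fX)/p$.
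\end{rem}

\begin{prop}\label{nogo}
Let $k$ be a $p$-adic field and $p\notin L$. One cannot assign lifts to all pro-$L$ sections of curves of positive genus over $k$, and to all their models, compatibly with push-forward along all dominant morphisms that respect the sections.
\end{prop}

\begin{proof}
Suppose that such an assignment exists. Take a curve $X$ of positive genus with good reduction, and rational points $x\neq x'$ with the same reduction. Specialization is an isomorphism on geometric pro-$L$ fundamental groups, so $s_x$ and $s_{x'}$ are conjugate. Blow up the smooth model to obtain a model $\fX$ on which $\bar x$ and $\bar x'$ meet different components. Then $[\bar x]\neq[\bar x']$.

By approximation there is $z\in k(X)$ with $z(x)=z(x')=1$ which is a unit along each vertical component $W$, and whose reduction on each $W$ has at least three simple zeros. Let $X_1\to X$ be the covering given by $z^{1/\ell}$. Both $x$ and $x'$ lift to rational points of $X_1$. Each $W$ has a unique extension to $k(X_1)$, and its residue curve has positive genus. Above the original component the genus is at least two. Thus $X_1$ has genus $\geq2$, and all these extensions are stable.

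Let $\fX_1\to\fX$ be a model of $X_1$. It contracts every non-stable component. By Thm.~\ref{main}(iii), the lift assigned to the section of a point $x_1\in X_1(k)$ differs from $[\bar x_1]$ by non-stable components. Pushing forward, the lift assigned to $s_x=s_{x'}$ on $\fX$ equals both $[\bar x]$ and $[\bar x']$. This is a contradiction.
\end{proof}

\subsection*{All primes over number rings.}

The limit in Prop.~\ref{glue} also works at the residue characteristics when local points are available. In the next statement, neighbourhoods are taken in the full fundamental group. According to \cite[Thm.~1.1]{OAI26}, every section of a curve of genus $\geq2$ over a $p$-adic field comes from a rational point, so that the hypothesis on $s$ always holds. Our proofs do not use this.

\begin{prop}\label{numberring}
Let $S$ be the spectrum of the ring of integers of a number field $K$, and let $g\geq2$. Let $s$ be a full section which comes from a rational point $x_v$ over each non-archimedean completion $K_v$. For every prime $\ell$ there is a unique coherent family in $\varprojlim_n\rH^2_{\rm fl}(-,\mun)$ whose restriction over each $\mathcal O_{K_v}$ is given by the closures of the local points. These lifts are compatible with push-forward along all dominant morphisms that respect the sections.
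\end{prop}

\begin{proof}
On each neighbourhood the local point is determined by the section \cite[Chap.~7]{Sti12}. So the local points are compatible with all morphisms in question.

The Kummer sequence and purity for the Brauer group of a regular surface \cite[\S6]{Gro68} give the following substitutes for \ref{purity}. The group $\rH^2_{\rm fl}(\fX,\mun)$ is unchanged by removing closed points, so the norm defines push-forward maps. The kernel of the restriction to $X$ is generated by vertical divisors. A class on $X$ lifts if its Brauer class vanishes over the completion of $K(X)$ at every vertical prime divisor. The last condition holds for $\cl_s$, which equals $[x_v]$ over $K_v$.

Call a lift adapted if it restricts to $[\bar x_v]$ over each $\mathcal O_{K_v}$. This is automatic at places with smooth fibre, and at the others it is achieved by adding vertical divisors. Modulo $\ell^m$, two adapted lifts differ by a vertical divisor which is divisible by $\ell^m$ in each local Picard group. Its intersection numbers with all components are therefore divisible by $\ell^m$. The last two steps of the proof of Prop.~\ref{glue} now apply unchanged, and give existence and uniqueness.

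Finally, let $(X_1,s_1)\to(X,s)$ be dominant. Every neighbourhood of $s$ receives a compatible map from a neighbourhood of $s_1$. The family of $s_1$ thus pushes forward to a coherent family of adapted lifts for $s$. By uniqueness it is the family of $s$.
\end{proof}

\end{document}
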